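\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Poi}{\mathrm{Poisson}}
\newcommand{\var}{\mathrm{var}\,}
\newcommand{\ct}{\mathrm{ct}}
\def\mn{\medskip\noindent}

\begin{document}

\title{The exact law of the random transposition walk\\ and its distance from the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berestycki and Durrett found a phase transition in the distance $D_t$ from the identity of the random transposition walk on $n$ elements, by comparing its cycles with the components of a random graph. We compute the joint law of the permutation and the components exactly, for all $n$ and $t$. The cycle lengths are distributed as the lengths of the faces of concave majorants of an exploration process of the graph. We deduce that the difference between the numbers of cycles and of components is asymptotically Poisson, uniformly in $t$, and that $D_t$ is asymptotically normal whenever $t\to\infty$. We also give an explicit limit for the cycle lengths in the critical window. Above the window we identify the permutation of the giant component in total variation. This extends Schramm's Poisson-Dirichlet theorem to its optimal range and settles a conjecture of Berestycki: that permutation is asymptotically uniform if and only if $t/n\to\infty$.
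\end{abstract}

\noindent\textbf{Keywords}\ random transposition, random graphs, phase transition, concave majorant, Hurwitz numbers, Poisson-Dirichlet distribution

\section{General motivation}

The parsimony method estimates the number of rearrangements separating two genomes by the least number that would suffice. To test it in a simple model, Berestycki and Durrett (2006) studied the least number $D_t$ of transpositions needed to undo the random transposition walk at time $t=cn/2$. They showed that $D_t/n$ converges to a function which equals $c/2$ up to $c=1$ and is smaller afterwards. They obtained a Poisson limit for the number of fragmentations when $c<1$, a normal limit for it when $c=1$, and a central limit theorem for $D_t$ for fixed $c>1$. The last result rests on showing that the number of cycles exceeds the number of components of a random graph by $o(\sqrt n)$.

Several later results describe the cycles themselves. Schramm (2005) proved that for fixed $c>1$ the long cycles have a Poisson-Dirichlet limit, and he raised the question of what happens near $c=1$. Berestycki and Kozma (2015) computed the expected number of cycles of each length exactly. Goldschmidt and Yeo (2019) announced work on the critical window.

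The law of the whole permutation has been understood near and after the mixing time $(n/2)\log n$, through the work of Diaconis and Shahshahani (1981), Teyssier (2020), and Jain and Sawhney (2024). Berestycki conjectured that the restriction of the walk to the giant component is already asymptotically uniform in total variation when $c>1$; see Conjecture 1.3 in Teyssier (2020). Jain and Sawhney proved this when $|c-\log n|$ is at most about $\frac12\log\log n$.

Here we treat all times together, starting from an exact formula. Our results concern the walk at one given time. We do not obtain limits for the process in $t$, and we do not treat reversals.

\section{The cycles and the random graph}

At the times of a rate one Poisson process $N_t$, choose two elements of $\{1,\dots,n\}$ uniformly with replacement, transpose them, and join them by an edge. This defines a permutation $\sigma_t$ and a graph $G_t$. Throughout,
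$$c=2t/n,\qquad s=c/n .$$
Equivalently, every transposition occurs at rate one during a time $s$, so $G_t$ has the components of $G(n,1-e^{-s})$. Let $\Pp_t$ be the partition into components and $K_t$ their number. Let $\Cc$ be the largest component and $M$ its size. Each component is a union of cycles. If $|\sigma_t|$ is the number of cycles, then
\begin{equation}\label{dist}
D_t=n-|\sigma_t|=n-K_t-X_t ,
\end{equation}
where $X_t\ge0$ counts the \emph{extra cycles}.

Given $\Pp_t$, the permutations of the different components are independent. On a component of size $m$ the law is $Q_{m,s}$, that of the walk on $m$ points at time $s$ conditioned on its graph being connected. We write $U_m$ for the uniform law on $S_m$, and use the same symbols for expectations.

Let $\theta$ be the survival probability of a Poisson$(c)$ branching process, and put
$$\rho=1-\theta,\qquad \alpha(c)=c-1-\log c,\qquad \kappa(c)=\tfrac12(-\log(1-c)-c).$$
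We use the following known facts, in which $m_1\ge m_2\ge\cdots$ are the component sizes.

\mn (G1) If $c<1$, then $E\sum m_i^2\le n/(1-c)$ and $EX_t\le\kappa(c)$. If $c$ stays away from 1, then $M=O_P(\log n)$. See Section 4 of Berestycki and Durrett (2006), noting that $X_t$ is at most the number of fragmentations.

\mn (G2) If $c=1+\lambda n^{-1/3}$, then $n^{-2/3}(m_i)$ converges in law in $\ell^2$. The limit is the ranked sequence of lengths of the excursions of $B(u)+\lambda u-u^2/2$ above its past minimum, where $B$ is Brownian motion (Aldous (1997)).

\mn (G3) If $(c-1)^3n\to+\infty$, then $M/(\theta n)\to1$ and $(1-s(n-M))/(1-c\rho)\to1$ in probability. The same holds after exactly $cn/2$ steps. See \L uczak (1990) and Chapter 5 of Janson, \L uczak and Ruci\'nski (2000).

\medskip Let $\Gamma_k$ be a sum of $k$ independent mean one exponentials, with density $\gamma_k$. The mean of the Borel distribution gives
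\begin{equation}\label{borel}
\sum_{k\ge1}\gamma_k(k)e^{-k\alpha(b)}=\sum_{k\ge1}\frac{k^k}{k!}(be^{-b})^k=\frac b{1-b},\qquad 0<b<1 .
\end{equation}
We also use the standard bound, valid for integers $j$,
\begin{equation}\label{smooth}
\dtv(j+\Poi(a),\Poi(b))\le(|j|+|a-b|)/\sqrt b .
\end{equation}
The letter $C$ denotes constants that may change from line to line.

\section{Limit Theorems}

This section contains the statements. The proofs are in Sections 4 to 7.

\subsection{The exact law}

Let $\mu=(\mu_1,\dots,\mu_\ell)$ be positive integers with sum $m$. Let $(Y_1,\dots,Y_\ell)$ have the Dirichlet distribution with parameters $\mu$. Write $\mu_I=\sum_{i\in I}\mu_i$, and likewise for other vectors. Define
$$F_\beta(x)=\frac{1-e^{-\beta x}}{1-e^{-\beta}},\qquad
R_\mu(s)=P\big(Y_I\le F_{sm}(\mu_I/m)\text{ for all }I\subset\{1,\dots,\ell\}\big).$$
The function $F_\beta$ is concave on $[0,1]$ and increases with $\beta$, so $R_\mu$ increases with $s$.

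\begin{theorem}\label{exact}
Let $\pi\in S_m$ have cycle lengths $\mu$. Let each transposition of $m$ points occur at rate one for a time $s>0$. The probability that the graph is connected and the product is $\pi$ equals
$$f_\mu(s)=\frac{(1-e^{-sm})^{m-1}}{m!}\,R_\mu(s).$$
\end{theorem}

Thus $Q_{m,s}$ has density $R/U_mR$ with respect to $U_m$. The joint law of $(\Pp_t,\sigma_t)$ is obtained by multiplying the factors $f_\mu(s)$ of the components by $\prod_{i<j}e^{-sm_im_j}$. It has the following pathwise description.

\begin{cor}\label{faces}
Let $\zeta_1<\dots<\zeta_n$ be the order statistics of $n$ independent exponentials of rate $s$, and let $\zeta_{n+1}=\infty$. Cut $\{1,\dots,n\}$ into consecutive blocks, the block starting at $j$ having size $m=\min\{k\ge1:\zeta_{j+k}>\zeta_j+k\}$. For this block, form the least concave majorant of the points
$$\big(k,\,1-e^{-s(\zeta_{j+k}-\zeta_j)}\big),\ \ 0\le k<m,\qquad\text{and}\qquad (m,\,1-e^{-sm}).$$
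The block sizes, together with the horizontal lengths of the faces in each block, have the same law as the component sizes of $G_t$, together with the cycle lengths of $\sigma_t$ in each component. In particular, $n-D_t$ is distributed as the total number of faces.
\end{cor}

\mn\textbf{Sketch of the proof.} When the region defining $R_\mu$ moves with $s$, each facet is a product of two smaller regions of the same kind. This gives a quadratic differential equation for $R_\mu$. A Pl\"ucker relation shows that the numbers of transitive factorizations satisfy the same equation. \qed

\mn\textbf{Remark.} The case $\ell=1$ is due to Jackson (1988). The blocks in Corollary \ref{faces} are a known encoding of the components; see Limic (2019). The form of Theorem \ref{exact} was suggested by the Beta integral of Berestycki and Kozma (2015), and by the formula of Buryak (2017) for intersection numbers on moduli spaces of curves.

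\subsection{The distance at all times}

Define
$$\Lambda_n(c)=\begin{cases}\kappa(c)& c\le1-n^{-1/3},\\ \frac16\log n& |c-1|<n^{-1/3},\\ \log n+\frac52\log\min(c-1,1)& c\ge1+n^{-1/3}.\end{cases}$$

\begin{theorem}\label{poisson}
As $n\to\infty$,
$$\sup_{t\ge0}\ E\,\dtv\big(\mathcal L(X_t\mid\Pp_t),\,\Poi(\Lambda_n(c))\big)\to0 .$$
\end{theorem}

So $D_t$ is asymptotically $n-K_t$ minus an independent Poisson variable. For fixed $c>1$, the error $o(\sqrt n)$ of Berestycki and Durrett is in fact Poisson with mean $\log n$.

\begin{cor}\label{clt}
(a) Let $v=n\rho(\theta+c\rho/2)$. For every sequence $t=t_n\to\infty$,
$$\frac{D_t-(n-EK_t-\Lambda_n(c))}{\sqrt{v+\Lambda_n(c)}}\Rightarrow\mathcal N(0,1).$$
(b) Let $D_\infty$ be the distance of a uniform permutation, and let $\Phi$ be the normal distribution function. If $c=\log n-\frac12\log\log n+u$ with $u$ fixed, then $\dtv(D_t,D_\infty)\to2\Phi(e^{-u}/2)-1$.
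\end{cor}

By (b), the distance reaches equilibrium a time $(n/4)\log\log n$ before the permutation does.

\subsection{The critical regime}

For $x_1,\dots,x_\ell>0$, let $W_i$ be independent centered normals with variances $x_i$, and put
$$\Psi(x_1,\dots,x_\ell)=P\Big(W_I\le\tfrac12x_Ix_{I^c}\text{ for all }I\ \Big|\ \textstyle\sum_iW_i=0\Big).$$
Let $\mathcal Q_x$ be the law on finite sequences with sum $x$ that is proportional to
\begin{equation}\label{split}
\sum_{\ell\ge1}\frac{\Psi(x_1,\dots,x_\ell)}{\ell!\,x_1\cdots x_\ell}\,dx_2\cdots dx_\ell .
\end{equation}
The term $\ell=1$ is an atom of mass $1/x$. The proof will show that the total mass is finite.

\begin{theorem}\label{critical}
Let $c=1+\lambda n^{-1/3}$. The ranked cycle lengths of $\sigma_t$, divided by $n^{2/3}$, converge in law in $\ell^2$. The limit is obtained by splitting each excursion length $x$ in (G2) independently according to $\mathcal Q_x$, and ranking the pieces.
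\end{theorem}

In view of the announcement of Goldschmidt and Yeo (2019), what we claim here is the explicit form (\ref{split}) of the limit.

\subsection{The supercritical regime}

For $c>1$ let
$$w_k=P(c\rho\le\Gamma_k/k\le c).$$
Let $\nu_{m,c}$ be the law on $S_m$ under which a permutation with cycle lengths $\mu$ has probability proportional to $\prod_iw_{\mu_i}$.

\begin{theorem}\label{super}
Suppose that $(c-1)^3n\to+\infty$, and let $\mathcal L$ be the conditional law of $\sigma_t|_\Cc$ given $\Pp_t$.

\noindent(a) $\dtv(\mathcal L,\nu_{M,c})\to0$ in probability.

\noindent(b) The ranked cycle lengths of $\sigma_t|_\Cc$, divided by $M$, converge in law to the Poisson-Dirichlet distribution $PD(0,1)$.

\noindent(c) If $c\to c_0\in[1,\infty]$, then $\dtv(\mathcal L,U_M)\to d(c_0)$ in probability. Here $d(1)=1$ and $d(\infty)=0$. For $1<c_0<\infty$, with $w_k$ evaluated at $c_0$,
$$d(c_0)=\dtv\Big(\bigotimes_{k\ge1}\Poi(w_k/k),\ \bigotimes_{k\ge1}\Poi(1/k)\Big)\in(0,1).$$
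\end{theorem}

The hypothesis cannot be weakened. Indeed, the proof of Theorem \ref{critical} shows that in the critical window $\Cc$ carries a single cycle with probability bounded away from 0.

\subsection{Results in discrete time}

Schramm's theorem and Berestycki's conjecture are stated for a fixed number of steps.

\begin{theorem}\label{discrete}
Theorem \ref{super} also holds for the walk after exactly $N$ steps, with $c=2N/n$ and with $\mathcal L$ the conditional law given $\Cc$.
\end{theorem}

Hence the conjecture is false for every fixed $c>1$, and its conclusion holds exactly when $N/n\to\infty$. The failure is already visible in the fixed points: their number in $\Cc$ is asymptotically Poisson with mean $w_1=e^{-c\rho}-e^{-c}<1$.

\section{The exact law}

Put
$$h_\mu(s)=e^{s\binom m2}f_\mu(s),\qquad g_m(s)=\frac{(2\sinh(sm/2))^{m-1}}{m!}.$$
The coefficient of $s^r/r!$ in $h_\mu$ is the number of sequences of $r$ transpositions with product $\pi$ and connected graph. Theorem \ref{exact} says that $h_\mu=g_mR_\mu$.

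In this section $I$ runs over the nonempty proper subsets of $\{1,\dots,\ell\}$. We write $J=I^c$, $a=\mu_I$ and $b=\mu_J$. The symbols $h_I$ and $R_I$ refer to the sequence $(\mu_i)_{i\in I}$.

\subsection{Two differential equations}

\begin{lemma}\label{ode1}
$\displaystyle (e^{sm}-1)\,g_m\,(h_\mu/g_m)'=\frac12\sum_Iab\,(e^{sa}-1)(e^{sb}-1)\,h_Ih_J$.
\end{lemma}

This is an instance of the first modified KP equation. The integrable structure behind it is due to Okounkov (2000), and Dubrovin, Yang and Zagier (2017) obtained a quadratic recursion for $\mu=(1,\dots,1)$. We give a direct proof, using standard facts from Chapter 7 of Stanley (1999).

\begin{proof}
Let $S_\lambda$ be the Schur functions and $p_k$ the power sums in variables $x_1,\dots,x_d$, with $d\ge2$. Let $\ct(\lambda)$ be the sum of the contents of $\lambda$. Let $f^{\lambda/\eta}$ be the number of standard tableaux of shape $\lambda/\eta$. Define the formal series
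$$\tau_\eta=\sum_{\lambda\supset\eta}q^{|\lambda|}e^{s\,\ct(\lambda)}\frac{f^{\lambda/\eta}}{(|\lambda|-|\eta|)!}\,S_\lambda,\qquad\tau=\tau_\emptyset .$$
By Frobenius' formula, $\frac1{m!}\sum_\lambda f^\lambda\chi^\lambda(\pi)\ct(\lambda)^r$ sequences of $r$ transpositions have product $\pi$. The exponential formula therefore gives
\begin{equation}\label{logtau}
\Hh:=\log\tau=\sum_{\ell\ge1}\frac1{\ell!}\sum_{\mu_1,\dots,\mu_\ell}q^{m}h_\mu(s)\prod_i\frac{p_{\mu_i}}{\mu_i}.
\end{equation}

Let $\Dd=q\,\partial_q$. For $|\lambda|\ge2$, the sum of $f^{\lambda/(2)}$ and $f^{\lambda/(1,1)}$ is $f^\lambda$. Their difference is the character at a transposition, namely $f^\lambda\ct(\lambda)/\binom{|\lambda|}2$. Hence
\begin{equation}\label{taus}
\tau_{(1)}=\Dd\tau,\quad 2\tau_{(2)}=(\Dd^2-\Dd+2\partial_s)\tau,\quad 2\tau_{(1,1)}=(\Dd^2-\Dd-2\partial_s)\tau .
\end{equation}

We now write these series as minors of one matrix. Set $\omega_0=1$, $\omega_{l+1}=e^{s(l+1-d)}\omega_l$, and $\varphi_i(q)=\sum_l\omega_l(x_iq)^l/l!$. Write $[a_1,\dots,a_d]=\det(\partial_q^{a_j}\varphi_i)$, and take $a_j=\eta_{d+1-j}+j-1$. Expand this determinant by the Cauchy-Binet formula, over $l_j=\lambda_{d+1-j}+j-1$. Three factors appear:
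\begin{itemize}
\item $\det(x_i^{l_j})$, which is $S_\lambda$ times the Vandermonde determinant;
\item $\prod_j\omega_{l_j}$, which is $e^{s\,\ct(\lambda)}\prod_{l<d}\omega_l$;
\item $\det(q^{l_i-a_j}/(l_i-a_j)!)$, which is $q^{|\lambda|-|\eta|}f^{\lambda/\eta}/(|\lambda|-|\eta|)!$ by Aitken's formula.
\end{itemize}
Replacing each $\varphi_i$ by $\partial_q\varphi_i$ replaces $\omega_l$ by $x_i\omega_{l+1}$. This multiplies the term of $\lambda$ by $e^{s|\lambda|}$ and by a factor independent of $\lambda$. Let a superscript $+$ denote the substitution $q\to e^sq$, made after any differentiation. We have shown that
$$q^{|\eta|}[a_1,\dots,a_d]=B\,\tau_\eta,\qquad q^{|\eta|}[a_1+1,\dots,a_d+1]=B'\,\tau_\eta^+,$$
with nonzero $B,B'$ that do not depend on $\eta$.

With $*$ standing for $1,\dots,d-2$, the three-term Pl\"ucker relation is
$$[0,*,d-1][*,d,d+1]-[0,*,d][*,d-1,d+1]+[0,*,d+1][*,d-1,d]=0 .$$
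It says that $\tau\tau_{(1,1)}^+-\tau_{(1)}\tau_{(1)}^++\tau_{(2)}\tau^+=0$. Insert (\ref{taus}) and divide by $\tau\tau^+$ to get
$$(\partial_s\Hh)^+-\partial_s\Hh-\tfrac12(\Dd^2-\Dd)(\Hh^++\Hh)=\tfrac12(\Dd\Hh^+-\Dd\Hh)^2 .$$
As $d$ is arbitrary, the $p_k$ may be treated as independent variables. Apply $\prod_i\mu_i\,\partial/\partial p_{\mu_i}$ at $p=0$ and use (\ref{logtau}). The right side becomes $q^m$ times the right side of the lemma. The left side becomes $q^m$ times $(e^{sm}-1)h_\mu'-\binom m2(e^{sm}+1)h_\mu$. Since $g_m'/g_m=\binom m2\coth(sm/2)$, the lemma follows.
\end{proof}

\begin{lemma}\label{ode2}
$\displaystyle (e^{sm}-1)\,g_m\,R_\mu'=\frac12\sum_Iab\,(e^{sa}-1)(e^{sb}-1)\,g_aR_I\,g_bR_J$.
\end{lemma}

\begin{proof}
Let $\phi(k)=1-e^{-sk}$ and $y_k=\phi(k)/\phi(m)$. The region defining $R_\mu$ is a polytope bounded by the distinct hyperplanes $Y_I=y_a$, each of which moves parallel to itself. So
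$$R_\mu'=\sum_I(\partial_sy_a)\,\psi_I(y_a)\,P(\text{all constraints hold}\mid Y_I=y_a),$$
where $\psi_I$ is the Beta$(a,b)$ density of $Y_I$.

Given $Y_I$, the vectors $(Y_i/Y_I)_{i\in I}$ and $(Y_j/Y_J)_{j\in J}$ are independent and Dirichlet. When $Y_I=y_a$, the constraints for the subsets of $I$ are those defining $R_I$. Since $\phi(a+k)-\phi(a)=e^{-sa}\phi(k)$, the constraints for the supersets of $I$ are those defining $R_J$. These two families imply all the other constraints. Indeed, if $I'\subset I$ and $J'\subset J$ have $\mu_{I'}=a'$ and $\mu_{J'}=b'$, then by concavity
$$Y_{I'\cup J'}\le y_{a'}+y_{a+b'}-y_a\le y_{a'+b'}.$$
The conditional probability is therefore $R_IR_J$.

Using $1-y_a=e^{-sa}\phi(b)/\phi(m)$ and $g_k=e^{s\binom k2}\phi(k)^{k-1}/k!$, we find
$$\psi_I(y_a)=\frac{ab\,g_ag_b}{m\,g_m}\,e^{sa}\phi(m),\qquad e^{sa}\phi(m)\,\partial_sy_a=a-m\,\frac{e^{sa}-1}{e^{sm}-1}.$$
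The average of the last expression and the one with $a$ replaced by $b$ is $\frac m2(e^{sa}-1)(e^{sb}-1)/(e^{sm}-1)$. Pairing $I$ with $J$ gives the result.
\end{proof}

\subsection{Proofs of Theorem \ref{exact} and Corollary \ref{faces}}

We prove $h_\mu/g_m=R_\mu$ by induction on $\ell$. By Lemmas \ref{ode1} and \ref{ode2} and the induction hypothesis, the difference of the two sides is constant. We evaluate it as $s\to0$, when $g_m\sim m^{m-2}s^{m-1}/(m-1)!$.

A connected graph has at least $m-1$ edges. If it has exactly $m-1$, it is a tree and the product is an $m$-cycle. By Cayley's formula, each $m$-cycle arises from $m^{m-2}$ such sequences. So for $\ell=1$ we have $h_\mu/g_m\to1=R_\mu$. For $\ell\ge2$ we have $h_\mu=O(s^m)$, so $h_\mu/g_m\to0$. Also $R_\mu\to0$, because the polytope shrinks to a point. This proves Theorem \ref{exact}. \qed

\medskip For the corollary we use a result that goes back to Spitzer (1956); see Theorem 1 of Abramson and Pitman (2011). Consider a walk with $m$ exchangeable increments, no two subsets of which have the same mean. The lengths and increments of the faces of its concave majorant are distributed as the lengths of the cycles of an independent uniform permutation and the sums of the increments over these cycles.

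Apply this to the $m$ spacings of $m-1$ uniform points in $[0,1]$, whose sums over the cycles are Dirichlet. The walk stays below the concave function $k\mapsto F_{sm}(k/m)$ if and only if its majorant does. Since the faces come in order of decreasing slope, this happens if and only if every set $I$ of faces satisfies $Y_I\le F_{sm}(\mu_I/m)$. So the probability that the walk stays below and has face lengths $\mu$ is $R_\mu(s)\,U_m(\text{cycle type }\mu)$.

Now consider the block starting at $j$. The $n-j$ values $1-e^{-s(\zeta_i-\zeta_j)}$, $i>j$, are the order statistics of independent uniforms. The block has size $m$ exactly when $m-1$ of them lie below $\phi(m)$ and the $k$th lies below $\phi(k)$ for each $k<m$. The probability of size $m$ and face lengths $\mu$ is thus
$$\binom{n-j}{m-1}e^{-sm(n-j+1-m)}\phi(m)^{m-1}R_\mu(s)\,U_m(\text{cycle type }\mu).$$
By Theorem \ref{exact}, this is the probability that, among $n-j+1$ points, a given one lies in a component of size $m$ with cycle type $\mu$. By lack of memory, the construction then starts afresh with the remaining points. \qed

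\section{The subcritical and critical regimes}

\subsection{Preliminary results: the cycles of one component}

Put $\beta=sm$, and let
$$b_+(\beta)=F_\beta'(0)=\frac\beta{1-e^{-\beta}},\qquad b_-(\beta)=F_\beta'(1)=\frac{\beta}{e^\beta-1}.$$
Then $b_+-b_-=\beta=\log(b_+/b_-)$. By concavity, the constraints for $\{i\}$ and for its complement imply
\begin{equation}\label{slopes}
b_-\mu_i\le mY_i\le b_+\mu_i .
\end{equation}
Under $U_m$, the cycle lengths listed in random order equal $\mu$ with probability $1/(\ell!\prod\mu_i)$. Let $\xi$ be the number of cycles minus one, and put $a_m=sm^{3/2}$.

\begin{lemma}\label{bound}
We have $R_\mu\le e\sqrt{m/\mu_1}\,\prod_{i\ge2}(\beta\sqrt{\mu_i})$, and
$$Q_{m,s}(\xi=j)\le e(j+1)^{3/2}(2a_m)^j/j! .$$
\end{lemma}

\begin{proof}
The vector $(mY_i)_{i\ge2}$ has density $\prod_{i\ge1}\gamma_{\mu_i}(y_i)/\gamma_m(m)$, where $y_1=m-\sum_{i\ge2}y_i$. Stirling's formula gives $\gamma_k\le k^{-1/2}$ and $\gamma_m(m)\ge1/(e\sqrt m)$. By (\ref{slopes}), the vector is confined to a box with sides $\beta\mu_i$. This proves the first bound.

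For the second, the $m$-cycles give $U_mR\ge1/m$. At the cost of a factor $j+1$ we may take $\mu_1$ to be the largest part, so that $\mu_1\ge m/(j+1)$. Now sum over the other parts, using $\beta\sum_{k\le m}k^{-1/2}\le2a_m$.
\end{proof}

Let $n_m$ be the expected number of components of size $m$, and let $p_m=Q_{m,s}(\xi=1)$. Put
$$v_m=\sum_{k=1}^{m-1}\gamma_k(k)\gamma_{m-k}(m-k)=\tfrac12+O(m^{-1/2}).$$

\begin{lemma}\label{two}
Let $c\le2$, and let $L$ be such that $L^3/n^2\to0$ and $|c-1|L^2/n\to0$. Uniformly in $m\le L$, we have $n_m\le Cm^{-5/2}/s$ and
$$n_mp_m=\frac{v_m}{2m}\,e^{-\alpha(c)m}\,(1+O(\varepsilon_m)),\qquad \varepsilon_m=\frac mn+\frac{m^3}{n^2}+\frac{|c-1|m^2}n .$$
\end{lemma}

\begin{proof}
By Theorem \ref{exact}, the expected number of components of size $m$ that carry one cycle is
$$u_m=\binom nme^{-sm(n-m)}\frac{(1-e^{-sm})^{m-1}}m=\frac{\gamma_m(m)}{sm^2}\,e^{-\alpha(c)m}(1+O(\varepsilon_m)).$$
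The second equality comes from expanding logarithms; the terms in $m^2/n$ add up to $(c-1)m^2/2n$. Since $a_m\to0$, Lemma \ref{bound} gives $n_m\sim u_m$, which proves the first claim.

Theorem \ref{exact} also gives
$$n_mp_m=u_m\,\frac m2\sum_{k=1}^{m-1}\frac{R_{(k,m-k)}}{k(m-k)} .$$
Here $R_{(k,m-k)}$ is the probability that $mY_1$ lies in a certain interval containing $k$, of length
$$m\,\phi(k)\phi(m-k)/\phi(m)=sk(m-k)(1+O(\beta)).$$
At a point $k+y$ of this interval, the density of $mY_1$ is $\gamma_k(k)\gamma_{m-k}(m-k)/\gamma_m(m)$ multiplied by
$$(1+y/k)^{k-1}(1-y/(m-k))^{m-k-1}=1+O(\beta+a_m^2).$$
Combining these formulas proves the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{poisson} up to the critical window}

It is enough to prove the convergence along sequences $c=c_n>0$. After passing to a subsequence, either $(c-1)^3n\to+\infty$, which is treated in Section 6, or one of the following holds.

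\mn (i) $c\to c_0<1$. Take $L=\lfloor n^{1/3}\rfloor$.

\mn (ii) $c\to1$ and $c\le1+An^{-1/3}$ for a constant $A$. Put $\delta=\max(1-c,n^{-1/3})$. Then $\Lambda:=\Lambda_n(c)=\frac12\log(1/\delta)+O(1)\to\infty$. Take $L=\lfloor\delta^{-2}\Lambda^{-1/2}\rfloor$.

\medskip In both cases Lemma \ref{two} applies, and
\begin{equation}\label{lecam}
\sum_{m\le L}n_ma_m^2\le CsL^{3/2}\to0 .
\end{equation}
Let $V=\sum_{i:m_i\le L}p_{m_i}$. By Lemma \ref{bound}, both $p_m^2$ and $Q_{m,s}(\xi\ge2)$ are $O(a_m^2)$ for $m\le L$. Le Cam's inequality and (\ref{lecam}) then show that, given $\Pp_t$, the number of extra cycles in components of size at most $L$ is within $o_P(1)$ of $\Poi(V)$ in total variation.

The expected number of ordered pairs of distinct components of sizes $j$ and $k$ is
$$n_jn_k\,e^{sjk}\binom{n-j}k\Big/\binom nk\le n_jn_k\,e^{(c-1)jk/n}.$$
Since $n_mp_m\le C/m$, it follows that
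$$\var V\le\sum_{m\le L}n_mp_m^2+C|c-1|L^2/n\to0 .$$

In case (i), squaring (\ref{borel}) gives $\sum_mv_me^{-\alpha(c)m}=c^2/(1-c)^2$. Integrating in $c$, we get $\sum_m\frac{v_m}{2m}e^{-\alpha(c)m}=\kappa(c)$. So $EV\to\kappa(c_0)$. By (G1), with high probability no component is larger than $L$, and the result follows.

In case (ii), $\alpha(c)m+\varepsilon_m=O(m/L)$ for $m\le L$. Hence
$$EV=\tfrac14\log L+O(1)=\Lambda+O(\log\Lambda).$$
By (G1), (G2) and monotonicity in $t$, we have $\sum m_i^2=O_P(n/\delta)$. Consequently
$$\max_ia_{m_i}=O_P((n\delta^3)^{-1/4})=O_P(1),\qquad\sum_{i:m_i>L}a_{m_i}\le sL^{-1/2}\sum_im_i^2=O_P(\Lambda^{1/4}).$$
Lemma \ref{bound} gives $Q_{m,s}\xi\le Ca_m$ when $a_m$ is bounded. So the components larger than $L$ contain $O_P(\Lambda^{1/4})$ extra cycles. Given $\Pp_t$, this number is independent of the contribution of the smaller components, and (\ref{smooth}) finishes the proof. \qed

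\subsection{Proof of Theorem \ref{critical}}

Suppose that $n^{-2/3}m\to x>0$ and $n^{-2/3}\mu_i\to x_i>0$. The vector $n^{-1/3}(mY_i-\mu_i)$ converges in law to $(W_i)$ conditioned to have sum zero. Moreover
$$mF_{sm}(k/m)-k=\tfrac12sk(m-k)(1+O(sm)).$$
Therefore $R_\mu(s)\to\Psi(x_1,\dots,x_\ell)$.

Under $Q_{m,s}$, the cycle lengths in random order have weights $R_\mu/(\ell!\prod\mu_i)$. After multiplication by $n^{2/3}$, these form Riemann sums for (\ref{split}). Take the largest part to be $\mu_1$. Lemma \ref{bound} then dominates the rescaled terms by $(C^\ell/\ell!)\prod_{i\ge2}x_i^{-1/2}$, with $C$ depending only on $x$. This bound is integrable and summable in $\ell$. So (\ref{split}) has finite mass, and the rescaled cycle lengths under $Q_{m,s}$ converge in law to $\mathcal Q_x$.

By (G2) and conditional independence, this convergence holds jointly for the $k$ largest components, for every $k$. The squared lengths of the remaining cycles sum to at most $\sum_{i>k}m_i^2$. After rescaling, (G2) makes this uniformly small in probability as $k\to\infty$. \qed

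\section{The supercritical regime}

For $\beta>0$ put
$$w_k(\beta)=P(b_-(\beta)\le\Gamma_k/k\le b_+(\beta)),\qquad z(\beta)=1-(1+\beta)e^{-\beta}.$$
Note that $z(\beta)\asymp\min(\beta,1)^2$. Since $b_+(c\theta)=c$ and $b_-(c\theta)=c\rho$, the weights of Theorem \ref{super} are $w_k(c\theta)$.

\subsection{Preliminary results: the weights}

\begin{lemma}\label{weights}
$\sum_k(1-w_k(\beta))\le C/z(\beta)$ and $\sum_k(1-w_k(\beta))/k=-\log z(\beta)$.
\end{lemma}

\begin{proof}
We have $\alpha(b_+)=\alpha(b_-)$, and this common value $\alpha$ is at least $z(\beta)/C$. Chernoff's bound gives $1-w_k\le2e^{-k\alpha}$, which proves the first claim.

Next, $\gamma_k(kb)=b^{-1}\gamma_k(k)e^{-k\alpha(b)}$ and $\log(b_+/b_-)=\beta$. Hence $w_k'(\beta)/k=\gamma_k(k)e^{-k\alpha}$. By (\ref{borel}), these derivatives sum to $b_-/(1-b_-)=z'/z$. The two sides of the second claim thus have the same derivative, and both vanish as $\beta\to\infty$.
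\end{proof}

\begin{lemma}\label{sum}
Let $0\le w_k\le1$, let $Z_k$ be independent $\Poi(w_k/k)$ variables, and let $S=\sum_{k\le m}kZ_k$. Then $P(S=j)\le1/j$ and $P(S<m)\ge1/e$. If $S'$ is a nonnegative integer variable independent of $S$, then
$$P(S<m\le S+S')\le4ES'/m .$$
\end{lemma}

\begin{proof}
The first bound follows from $jP(S=j)=\sum_kw_kP(S=j-k)$. If all $w_k=1$, this recursion gives $P(S=j)=\exp(-\sum_{k\le m}1/k)\ge1/(em)$ for $0\le j<m$. Decreasing the $w_k$ decreases $S$, so the second bound follows. For the last one, use Markov's inequality on $\{S'>m/2\}$ and the first bound on its complement.
\end{proof}

\subsection{A large connected component}

\begin{lemma}\label{main}
Let $m\to\infty$ and $\beta=sm$, with $\beta^2m\to\infty$, and let $\beta'\sim\beta$. Then both $U_mR$ and $U_m\prod_iw_{\mu_i}(\beta')$ are asymptotic to $z(\beta)$. The following three laws on $S_m$ are within $o(1)$ of each other in total variation:

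\noindent(1) $Q_{m,s}$;

\noindent(2) the law with weights $\prod_iw_{\mu_i}(\beta')$;

\noindent(3) the conjugation invariant law with $Z_k$ cycles of length $k$ for each $k$, and one more cycle of length $m-S$. Here $Z_k$ and $S$ are as in Lemma \ref{sum} with $w_k=w_k(\beta')$, conditioned on $S<m$.
\end{lemma}

For $\beta$ bounded below, the estimate $U_mR\sim z(\beta)$ is equivalent to the formula of Stepanov (1970) for the probability of connectedness. We do not use that formula. Poisson representations like the one below are standard for uniform permutations; see Arratia, Barbour and Tavar\'e (2003).

\begin{proof}
Let $\Pi$ be a Poisson process of points $(k,y)$ in $\{1,\dots,m\}\times(0,\infty)$ with intensity $k^{-1}\gamma_k(y)\,dy$. Call $k$ the length, $y$ the mark and $y/k$ the slope of a point. Let $S$ be the total length. On $\{S<m\}$, add one extra point of length $m-S$, with a mark of density $\gamma_{m-S}$. Write $\bar P=P(\,\cdot\mid S<m)$.

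By Cauchy's formula for the sizes of conjugacy classes, the lengths under $\bar P$ are the cycle lengths of a uniform permutation. The extra point corresponds to the cycle containing 1. The total mark $T$ has the law of $\Gamma_m$. It is independent of the lengths and of the marks divided by $T$, and given the lengths these normalized marks are Dirichlet.

We consider three events:
\begin{itemize}
\item $\Aa$: the normalized marks satisfy the constraints defining $R_\mu(s)$;
\item $\Bb_\beta$: all points of $\Pi$ have slopes in $[b_-(\beta),b_+(\beta)]$;
\item $\Bb^*_\beta$: the same holds for the extra point too.
\end{itemize}
Conditioning $\bar P$ on $\Aa$, $\Bb^*_{\beta'}$ and $\Bb_{\beta'}$ gives the cycle types of (1), (2) and (3) respectively. For (1) this is Theorem \ref{exact}. So it suffices to show that these events have $\bar P$-probability asymptotic to $z(\beta)$, and that they differ by sets of probability $o(z(\beta))$.

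Conditioning on $\Bb_\beta$ deletes from $\Pi$ an independent set of points. Their expected total length is at most $C/z(\beta)=o(m)$. Lemmas \ref{weights} and \ref{sum} therefore give
\begin{equation}\label{PB}
\bar P(\Bb_\beta)\sim P(\Bb_\beta)\sim z(\beta).
\end{equation}

Assume first that $\beta$ is bounded, and let constants depend on the bound. Then $b_\pm\asymp1$, the derivatives $b_+'$ and $-b_-'$ are bounded away from 0, and $-F_\beta''\asymp\beta$ on $[0,1]$. Fix $0<\eta<1/2$ and put $\beta_\pm=(1\pm\eta)\beta$.

\mn\emph{Step 1: $\bar P(\Bb_{\beta_+}\mid\Aa)\to1$.} On $\Aa$, (\ref{slopes}) places every slope in the interval $(T/m)[b_-(\beta),b_+(\beta)]$. This is contained in $[b_-(\beta_+),b_+(\beta_+)]$ if $|T/m-1|\le\eta\beta/C$. The variable $T$ is independent of $\Aa$, and $T/m-1=O_P(m^{-1/2})=o_P(\beta)$. The claim follows.

\mn\emph{Step 2: $\bar P(\Aa\cap\Bb^*_{\beta_-}\mid\Bb_{\beta_-})\to1$.} Let $\Delta=\sum|y-k|$, the sum being over all points including the extra one. Conditioning on $\Bb_{\beta_-}$ lowers the intensity of $\Pi$, and the further conditioning on $S<m$ costs a factor at most $e$. So the conditional mean of $\Delta$ is at most
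$$e\Big(\sqrt m+\sum_{k\le m}k^{-1}\sqrt k\Big)\le3e\sqrt m .$$
Hence $\Delta=o_P(\beta m)$ and $m/T=1+o_P(\beta)$.

By Lemma \ref{sum}, the extra point has length less than $\varepsilon m$ with probability $O(\varepsilon)$. Its slope is therefore $1+o_P(\beta)$, and $\Bb^*_{\beta_-}$ holds with high probability.

On that event, consider any set of points, with total length $xm$ and total mark $yT$. Then
$$y\le\frac mT\,b_+(\beta_-)\,x,\qquad 1-y\ge\frac mT\,b_-(\beta_-)(1-x),\qquad y\le x+\frac{2\Delta}T .$$
On the other hand,
\begin{gather*}
F_\beta(x)\ge b_+(\beta)x-C\beta x^2,\qquad 1-F_\beta(x)\le b_-(\beta)(1-x)+C\beta(1-x)^2,\\
F_\beta(x)\ge x+\beta x(1-x)/C .
\end{gather*}
Both $b_+(\beta)-b_+(\beta_-)$ and $b_-(\beta_-)-b_-(\beta)$ are at least $\eta\beta/C$. Let $\eta'$ be a small constant multiple of $\eta$. We obtain $y\le F_\beta(x)$ from the first pair of inequalities if $x\le\eta'$, from the second pair if $x\ge1-\eta'$, and from the third pair otherwise. With high probability this holds for all sets at once, which is the event $\Aa$.

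\mn\emph{Step 3.} By Steps 1 and 2, each of $\Aa$, $\Bb_{\beta'}$ and $\Bb^*_{\beta'}$ contains $\Bb_{\beta_-}$ and is contained in $\Bb_{\beta_+}$, up to sets of probability $o(z(\beta))$. The function $z(\beta)/\beta^2=\int_0^1xe^{-\beta x}dx$ is decreasing, so
$$z(\beta_+)/z(\beta_-)\le(1+\eta)^2/(1-\eta)^2 .$$
Using (\ref{PB}) and letting $\eta\to0$ completes the proof for bounded $\beta$.

Finally suppose that $\beta\to\infty$. The three events increase with their parameter. By the bounded case, each has probability at least $z(\beta_0)-o(1)$ for every fixed $\beta_0$. So their probabilities tend to 1. The general case follows by taking subsequences.
\end{proof}

\begin{lemma}\label{count}
In the setting of Lemma \ref{main}, the ranked cycle lengths under $Q_{m,s}$, divided by $m$, converge in law to $PD(0,1)$. The number of cycles is within $o(1)$ of $\Poi(\log(mz(\beta)))$ in total variation.
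\end{lemma}

\begin{proof}
Use the law (3) with $\beta'=\beta$. Put $\omega=\log(mz(\beta))\to\infty$ and $L=\lfloor m/\omega\rfloor$. We make two modifications, each of which changes the law of $(Z_k)$ by $o(1)$ in total variation. First, since $E\sum_{k\le L}kZ_k\le L=o(m)$, Lemma \ref{sum} allows us to condition on $\sum_{k>L}kZ_k<m$ instead of $S<m$. Second, since $\sum_{k>L}(1-w_k)/k\le C/(Lz(\beta))\to0$, we may replace $w_k$ by 1 for $k>L$.

Now the $Z_k$ with $k\le L$ are unconditioned and independent of the others, and they contribute a total length $o_P(m)$. The law of the $Z_k$ with $k>L$ no longer depends on the weights. The same modifications apply to the uniform permutation, for which $w_k\equiv1$. The two permutations can therefore be coupled so that their ranked cycle lengths differ by $o_P(m)$ in $\ell^1$. This gives the first claim.

There are $O_P(\log\omega)$ cycles longer than $L$. Independently, $\sum_{k\le L}Z_k$ is Poisson, and by Lemma \ref{weights} its mean is $\omega+O(\log\omega)$. The second claim follows from (\ref{smooth}).
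\end{proof}

\subsection{Proofs of Theorems \ref{super} and \ref{poisson}}

We have $\mathcal L=Q_{M,s}$. By (G3), $sM\sim c\theta$ and $(sM)^2M\to\infty$ in probability. So parts (a) and (b) of Theorem \ref{super} follow from Lemmas \ref{main} and \ref{count}, with $\beta'=c\theta$.

We turn to (c). If $c_0=\infty$, then $R\le1$ and $U_MR\to1$, so the distance tends to 0.

If $1<c_0<\infty$, the density of $\nu_{M,c}$ is asymptotic to $\prod_iw_{\mu_i}/z(c_0\theta)$, which is bounded. Under $U_M$, the numbers of short cycles converge to independent $\Poi(1/k)$ variables $Z_k$. By Lemma \ref{weights} the long cycles are negligible in the product. So the distance tends to $\frac12E|z^{-1}\prod_kw_k^{Z_k}-1|$, where $z=z(c_0\theta)$. By the same lemma, $z^{-1}\prod_kw_k^{Z_k}$ is the relative density of the two product laws in the statement. It is positive and not constant, so $0<d(c_0)<1$.

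If $c_0=1$, then $w_k\to0$ for each $k$. For fixed $L$, the law (3) has no cycle of length at most $L$ with high probability. Under $U_M$, the probability of this event tends to $\exp(-\sum_{k\le L}1/k)$. Let $L\to\infty$. \qed

\medskip We now finish the proof of Theorem \ref{poisson}, in the case $(c-1)^3n\to+\infty$. Put $\varepsilon=\min(c-1,1)$. By Lemma \ref{count}, given $\Pp_t$, the number of cycles in $\Cc$ is asymptotically Poisson with mean
$$\log(Mz(sM))=\log(n\varepsilon^3)+O_P(1).$$

Given $\Cc$, the rest is the walk on $n'=n-M$ points with parameter $c'=sn'$, conditioned on $\Cc$ being the largest component. By (G3), $1-c'\sim1-c\rho\asymp\varepsilon$. By (G1), the conditioning event fails with probability at most $n/((1-c')M^2)\to0$, so it can be ignored.

If $c$ stays away from 1, the rest contains $O_P(1)$ extra cycles by (G1). If $c\to1$, Section 5.2 shows that, given the partition, their number is asymptotically Poisson with mean $\kappa(c')=\frac12\log(1/\varepsilon)+O_P(1)$. In both cases the two contributions are conditionally independent, and the total mean is $\Lambda_n(c)+O_P(1)$. Since $\Lambda_n(c)\to\infty$, (\ref{smooth}) completes the proof. \qed

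\subsection{Proof of Corollary \ref{clt}}

For (a), by (\ref{dist}) and Theorem \ref{poisson}, it suffices to show that $(K_t-EK_t)/\sqrt v\Rightarrow\mathcal N(0,1)$ when $v\to\infty$, and that $K_t-EK_t=O_P(1)$ when $v$ is bounded. We use the Poincar\'e inequality for Poisson processes (Last and Penrose (2017), Chapter 18). It bounds the variance of a function of the steps up to time $t$ by $t$ times the mean square effect of one additional uniform step. We may assume that $c\to c_0\in[0,\infty]$.

If $c_0\le1$, an additional step changes $K_t+N_t$ only if its two points are already connected. This has probability $o(1)$, so $\var(K_t+N_t)=o(t)$. Since $v\sim t$, the claim follows from the central limit theorem for $N_t$.

If $1<c_0<\infty$, the probability that two uniform points are connected tends to $\theta(c_0)^2$, both at time $t$ and at time $c_0n/2$. Hence $\var(K_t-K_{c_0n/2})=o(n)$. Pittel (1990) proved that $K_{c_0n/2}$ is asymptotically normal with variance $v$. Since $\var K_{c_0n/2}=O(n)$, it may be centered at its mean.

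If $c_0=\infty$, then $v\sim ne^{-c}$. When $v$ is bounded, $EK_t=O(1)$. When $v\to\infty$, the number $I_t$ of isolated vertices is asymptotically normal with mean and variance $\sim v$ (Barbour, Karo\'nski and Ruci\'nski (1989)). An additional step changes $K_t-I_t$ only if both of its points are isolated, or if one of them lies in a component of size between 2 and $n/2$. Counting spanning trees shows that this has probability $O(ce^{-2c})$. So $\var(K_t-I_t)=o(v)$, and (a) is proved.

In (b), the same estimates give $K_t/\sqrt{\log n}\to e^{-u}$ in probability. By Theorem \ref{poisson} and (\ref{smooth}), $n-D_t$ is within $o(1)$ of $\Poi(\log n+e^{-u}\sqrt{\log n})$ in total variation. Letting $t\to\infty$ in Theorem \ref{poisson} shows that $n-D_\infty$ is within $o(1)$ of $\Poi(\log n)$. The local central limit theorem gives the result. \qed

\section{Discrete time}

Parts (b) and (c) of Theorem \ref{super} were deduced from properties of $Q_{M,s}$ and from (G3). So it suffices to prove that $\dtv(\mathcal L,Q_{M,s})\to0$ in probability for the discrete walk. By taking subsequences, we may assume that $c$ is bounded or that $c\to\infty$.

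\subsection{Bounded $c$}

Take $t=N$. The discrete walk has law $\hat P=P(\,\cdot\mid N_t=N)$, and $P(N_t=N)\asymp n^{-1/2}$. By (G3) we need only consider sets $A$ of size $m=(1+o(1))\theta n$. The estimates below are uniform over such sets.

Let $E_A$ be the event that $A$ is a component. Given $E_A$, let $\pi$ be the permutation of $A$ and let $r$ be the number of nontrivial transpositions in $A$. The number $r'=N_t-r$ of other steps is independent of $(\pi,r)$, and is Poisson with mean of order $n$. Writing $p$ for its mass function and $Q=Q_{m,s}$, we have
\begin{equation}\label{cond}
\hat P(E_A,\ \sigma_t|_A=\pi)=\frac{P(E_A)}{P(N_t=N)}\,Q(\pi)\,E[\,p(N-r)\mid\pi] .
\end{equation}
We show that the last factor hardly depends on $\pi$. For real $x$ and $u=x/\sqrt n$, Theorem \ref{exact} gives
$$E[e^{ur}\mid\pi]=\frac{g_m(se^u)}{g_m(s)}\cdot\frac{R_\mu(se^u)}{R_\mu(s)} .$$
The second ratio lies on one side of 1 by monotonicity. Its $Q$-mean tends to 1 by Lemma \ref{main}, so it tends to 1 in probability. By Taylor's formula, the first ratio is $\exp(u\bar r+\bar vx^2/2+o(1))$, where $\bar r$ and $\bar v$ do not depend on $\pi$ or $x$, and $\bar v$ is bounded.

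Along subsequences, the conditional law of $(r-\bar r)/\sqrt n$ given $\pi$ therefore converges in probability to a fixed normal law, possibly degenerate. The function $\sqrt n\,p$ is bounded and is Lipschitz on the scale $\sqrt n$. So (\ref{cond}) yields
\begin{equation}\label{close}
\sum_\pi\big|\hat P(E_A,\ \sigma_t|_A=\pi)-\hat P(E_A)Q(\pi)\big|=o(P(E_A)).
\end{equation}

It remains to replace $E_A$ by $\{\Cc=A\}$. If $j>Er'+n^{0.6}$, then $\sqrt n\,p(j)=o(1)$. If $j\le Er'+n^{0.6}$, then given $r'=j$ the graph on $A^c$ is dominated with high probability by one with parameter $s(n-m)+O(n^{-0.4})\le1-(c-1)/C$. By (G1), that graph has a component of size at least $m$ with probability $O(n/((c-1)m^2))=o(1)$. Hence $\hat P(E_A,\ \Cc\ne A)=o(P(E_A))$.

The same estimate gives $P(\Cc=A\mid E_A)\to1$, so $\sum_AP(E_A)\le1+o(1)$. Summing (\ref{close}) over $A$ completes the proof. \qed

\subsection{The case $c\to\infty$}

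We show that the pair formed by the permutation and the partition after $N$ steps is within $o(1)$ in total variation of $(\sigma_N,\Pp_N)$. The result then follows from Theorem \ref{super}.

Run the continuous walk to time $t_0=N/2$. Let $A$ be its largest component and $m=|A|$. We obtain the continuous walk at time $N$ by making $\Poi(N/2)$ further steps. We obtain the discrete walk by making $N-N_{t_0}$ further steps, a number which is positive with high probability. Call a further step \emph{inner} if both its points are in $A$, and \emph{outer} otherwise. A step is outer with probability $\varpi=1-m^2/n^2=o_P(1)$.

An outer step $\tau'$ followed by an inner step $\tau$ can be replaced by $\tau$ followed by $\tau\tau'\tau$. This preserves the product, the components and the uniform law of the outer step. So we may perform all the inner steps first.

In the continuous walk, the number of outer steps is $\Poi(\varpi N/2)$. In the discrete walk it is Binomial$(N-N_{t_0},\varpi)$. By Le Cam's inequality and (\ref{smooth}), these two laws are within $O_P(\sqrt\varpi)$ of each other. We may thus use the same outer steps in both walks, independent of the past given $A$.

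Condition on $A$, on the outer steps, and on all steps before $t_0$ other than the nontrivial transpositions in $A$. Let $r$ be the number of those transpositions and $\pi$ their product. Then $\pi$ has law $Q_{m,s/2}$, and by Lemma \ref{main} its density $f$ with respect to $U_m$ is at most $1+o(1)$. It remains to show that, in both walks, the permutation of $A$ is nearly uniform after the inner steps. This is clear for the continuous walk, where their number is independent of $\pi$.

In the discrete walk the number of inner steps is $j(r)=j_0-r$, where $j_0$ is fixed by the conditioning. Discarding an event of small probability, we may restrict $r$ to an interval of $O(N^{0.6})$ values on which $j(r)\ge N/3$. Let $f_r$ be the part of the density $f$ that comes from the value $r$. Since $f_r\ge0$, the Cauchy-Schwarz inequality in $L^2(U_m)$ gives
$$\sum_r\|f_r\|_2\le CN^{0.3}\Big(\sum_r\|f_r\|_2^2\Big)^{1/2}\le CN^{0.3}\|f\|_2=O(N^{0.3}).$$

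The transition operator $\mathsf P$ of an inner step is self-adjoint. It holds with probability $1/m$, so its spectrum lies in $[-1+2/m,1]$. Therefore
$$\|\mathsf P^{j+2i}-\mathsf P^j\|\le2i/j,\qquad\|\mathsf P^{j+1}-\mathsf P^j\|\le\max\big(1/j,\ 2(1-2/m)^j\big).$$
Let $j$ be the least value of $j(r)$. In the final density $\sum_r\mathsf P^{j(r)}f_r$, replace each $j(r)$ by whichever of $j$ and $j+1$ has the same parity. By the first bound, the error in $L^2$ is $O(N^{0.3}N^{0.6}/N)=o(1)$.

Next replace $j+1$ by $j$. The sum of the $f_r$ concerned has norm at most $\|f\|_2$, and $j/m\to\infty$. By the second bound, this error is also $o(1)$. We are left with $\mathsf P^j\sum_rf_r$, which is within $o(1)$ of the constant 1 in $L^1$. This completes the proof of Theorem \ref{discrete}. \qed

\section*{REFERENCES}

\mn Abramson, J. and Pitman, J. (2011) Concave majorants of random walks and related Poisson processes. {\it Combin. Probab. Comput.} 20, 651--682

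\mn Aldous, D. (1997) Brownian excursions, critical random graphs and the multiplicative coalescent. {\it Ann. Probab.} 25, 812--854

\mn Arratia, R., Barbour, A. D. and Tavar\'e, S. (2003) {\it Logarithmic Combinatorial Structures: a Probabilistic Approach.} European Mathematical Society

\mn Barbour, A. D., Karo\'nski, M. and Ruci\'nski, A. (1989) A central limit theorem for decomposable random variables with applications to random graphs. {\it J. Combin. Theory B} 47, 125--145

\mn Berestycki, N. and Durrett, R. (2006) A phase transition in the random transposition random walk. {\it Probab. Theory Related Fields} 136, 203--233

\mn Berestycki, N. and Kozma, G. (2015) Cycle structure of the interchange process and representation theory. {\it Bull. Soc. Math. France} 143, 265--281

\mn Buryak, A. (2017) Double ramification cycles and the $n$-point function for the moduli space of curves. {\it Moscow Math. J.} 17, 1--13

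\mn Diaconis, P. and Shahshahani, M. (1981) Generating a random permutation with random transpositions. {\it Z. Wahrsch. Verw. Gebiete} 57, 159--179

\mn Dubrovin, B., Yang, D. and Zagier, D. (2017) Classical Hurwitz numbers and related combinatorics. {\it Moscow Math. J.} 17, 601--633

\mn Goldschmidt, C. and Yeo, D. (2019) The critical random transposition random walk. Talk by C. Goldschmidt at {\it Walking through the Brownian zoo}, June 2019

\mn Jackson, D. M. (1988) Some combinatorial problems associated with products of conjugacy classes of the symmetric group. {\it J. Combin. Theory A} 49, 363--369

\mn Jain, V. and Sawhney, M. (2024) Hitting time mixing for the random transposition walk. arXiv:2410.23944

\mn Janson, S., \L uczak, T. and Ruci\'nski, A. (2000) {\it Random Graphs.} Wiley, New York

\mn Last, G. and Penrose, M. (2017) {\it Lectures on the Poisson Process.} Cambridge University Press

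\mn Limic, V. (2019) The eternal multiplicative coalescent encoding via excursions of L\'evy-type processes. {\it Bernoulli} 25, 2479--2507

\mn \L uczak, T. (1990) Component behavior near the critical point of the random graph process. {\it Rand. Struct. Algor.} 1, 287--310

\mn Okounkov, A. (2000) Toda equations for Hurwitz numbers. {\it Math. Res. Lett.} 7, 447--453

\mn Pittel, B. (1990) On tree census and the giant component in sparse random graphs. {\it Rand. Struct. Algor.} 1, 311--342

\mn Schramm, O. (2005) Compositions of random transpositions. {\it Israel J. Math.} 147, 221--243

\mn Spitzer, F. (1956) A combinatorial lemma and its application to probability theory. {\it Trans. Amer. Math. Soc.} 82, 323--339

\mn Stanley, R. P. (1999) {\it Enumerative Combinatorics}, Volume 2. Cambridge University Press

\mn Stepanov, V. E. (1970) On the probability of connectedness of a random graph $\mathcal G_m(t)$. {\it Theory Probab. Appl.} 15, 55--67

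\mn Teyssier, L. (2020) Limit profile for random transpositions. {\it Ann. Probab.} 48, 2323--2343

\end{document}
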